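\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Stat}{\mathcal{S}}
\newcommand{\Rows}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mean}{\operatorname{mean}}

\title{From Markov chains to perfect-information stochastic games:\\
a zero-to-two theorem for deterministic stationary strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Which payoffs give both players optimal deterministic stationary strategies in
all finite perfect-information stochastic games? Gimbert and Zielonka reduced
this question to games with one player. We reduce it to Markov chains, which
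have no player. Consider a bounded Borel payoff whose expectation depends
continuously on the transition probabilities. We give two conditions on Markov
chains that hold if and only if the payoff has the same expectation, on every
finite chain, as some payoff admitting such strategies. That payoff is
constructed explicitly, and the strategies are optimal against opponents with
unrestricted memory.
\end{abstract}

\section{Introduction}

Call a strategy \emph{positional} if it is deterministic and stationary. Call a
payoff positional if both players have optimal strategies of this kind in every
finite perfect-information stochastic game. Gimbert and Zielonka \cite{GZ16}
proved that it suffices to check this property in one-player games. One must
then still control all strategies, with unbounded memory, in all Markov
decision processes. We ask whether the last player can be removed too.

Say that two payoffs are \emph{equivalent} if they have the same expectation on
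every finite Markov chain. Equivalent positional payoffs have the same values
and the same optimal positional strategies in every game. We prove that a
payoff whose expectation is continuous in the transition probabilities is
equivalent to a positional one exactly when two conditions hold. First, a
common prefix never reverses the comparison of two chains. Second, alternating
or mixing two random words gives a value between the values of the two.

The earlier general criteria are of three kinds. Shift invariance together with
submixing \cite{Gim07,GK23} is sufficient but not necessary. The conditions of
Zielonka \cite{Zie10} and of Bouyer, Oualhadj, Randour and Vandenhove
\cite{BORV23} are necessary and sufficient, but they quantify over the
strategies of one-player games. Kozachinskiy \cite{Koz23} determined the
positional payoffs that are continuous functions of the play, a class that
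excludes the mean payoff and parity. Our conditions mention no strategy. They
are a probabilistic counterpart of the monotony and selectivity conditions of
\cite{GZ05}.

The difficulty is that colours do not reveal states. Two decision processes may
produce the same random sequence of colours, with strategies that use infinite
memory. A payoff has to give this sequence a single value, compatible with both
processes, while our conditions speak only of finite chains. Most of the paper
shows that no conflict can arise.

Several ideas are borrowed. The second condition is a form of the betweenness
axiom of decision theory \cite{Dek86}. The ordering of words by their
continuations follows \cite{GZ05,CN06}. The alternative between additive and
multiplicative utilities in Lemma~\ref{lem:product} is classical; see
\cite{MPST24,MGV23} for recent forms.

\section{Games, chains and lotteries}

\paragraph{Notation.}
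$C$ is a finite set of colours, and $\rho$ denotes the spectral radius.

\subsection{Arenas and payoffs}

An \emph{arena} has finitely many states. Each is controlled by Max or by Min
and has a finite nonempty set of actions. An action belongs to a single state
and is a probability distribution on pairs (colour, next state). Strategies may
randomize and may depend on the whole history.

A \emph{payoff} is a bounded Borel function $f:C^\omega\to\R$. It is
\emph{positional} if every arena has a pair of positional strategies that is a
saddle point of the expected payoff from every state. It is
\emph{shift-invariant} if $f(cw)=f(w)$ for all $c\in C$ and $w\in C^\omega$.

\begin{theorem}[Gimbert and Zielonka \cite{GZ16}]\label{thm:GZ}
A payoff is positional if the unique player, Max or Min, has an optimal
positional strategy in every one-player arena.
\end{theorem}

In \cite{GZ16} the colour is determined by the state, the action and the next
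state. Their theorem holds for any class of games closed under subgames and
splits, so our version follows by subdividing each transition with a step that
the payoff ignores.

\subsection{Chains and criteria}

A \emph{chain} is an arena with one action per state. A \emph{chain law} is the
distribution of the colour sequence of a chain started in a given state. Chain
laws form a convex set. We write $F(\mu)$ for the expectation of $f$ under
$\mu$, and $c\mu$ for the law $\mu$ preceded by the colour $c$. Two payoffs are
\emph{equivalent} if they give the same $F$ on chain laws.

A \emph{graph} is a finite strongly connected directed multigraph with coloured
edges. A path also stands for its word of colours. We write $\Delta(G)$ for the
set of chains obtained by putting positive transition probabilities on the
edges of $G$. It is a product of open simplices, with one \emph{row} for each
vertex. A payoff is \emph{continuous on chains} if its expectation from each
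vertex is continuous on every $\Delta(G)$.

A \emph{criterion} is a real function $v$ on irreducible chains that depends
only on the stationary law of the colour sequence. It is \emph{continuous} if
it is continuous on every $\Delta(G)$. For a one-player arena $A$, let $v^-(A)$
and $v^+(A)$ be the least and the greatest value of $v$ on the recurrent
classes of the positional strategies of $A$.

A \emph{chain over $G$} is an irreducible chain whose states and transitions
are mapped to vertices and edges of $G$, respecting endpoints and colours. Let
$M$ be such a chain, and let $r$ and $\lambda\ge0$ be weights on the edges of
$G$. We write $\mean(M,r)$ for the stationary mean of $r$. We write
$\rho(M,\lambda)$ for the spectral radius of the matrix obtained by multiplying
the probability of each transition by its weight. Along a path, $r$ is added
and $\lambda$ is multiplied.

\subsection{Lotteries}

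A \emph{lottery} is the distribution of the finite word emitted by a chain
until it reaches a terminal state, which it must reach almost surely. Words are
lotteries, and $\one$ is the empty word. Lotteries are closed under mixtures,
under the product $\alpha\beta$ (concatenation of independent samples), and
under $\alpha^{*p}=\sum_{n\ge0}(1-p)p^n\alpha^n$ for $0\le p<1$.

For $\alpha\ne\one$, the concatenation $\alpha^\omega$ of infinitely many
independent samples is produced by an irreducible chain. We write $v(\alpha)$
for its value. A criterion has the \emph{betweenness property} if, for all
lotteries $\alpha,\beta$ on nonempty words and all $p\in[0,1]$,
\begin{equation}\label{eq:B}
v(\alpha\beta)\ \text{ and }\ v(p\alpha+(1-p)\beta)\ \text{ lie between }\
v(\alpha)\ \text{ and }\ v(\beta).
\end{equation}
This extends to all lotteries other than $\one$. Indeed, conditioning on the
word being nonempty does not change $\alpha^\omega$. If $\alpha',\beta'$ are
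the conditioned lotteries, then $\alpha\beta$ conditions to a mixture of
$\alpha'$, $\beta'$ and $\alpha'\beta'$.

\section{Examples}

\begin{example}[Classical payoffs]
Discounted sums, the mean payoff, the limsup and liminf of rewards, and parity
and Muller conditions are all continuous on chains.
\end{example}

\begin{example}[Growth rate]\label{ex:growth}
Give each colour a weight $\lambda(c)>0$ and let $v(M)=\rho(M,\lambda)$. This is
the risk-sensitive criterion of Howard and Matheson \cite{HM72}. It is a
continuous criterion, but it is not defined as the expectation of a payoff.
\end{example}

\begin{example}[Simple parity]\label{ex:simple}
The colours are $0,1,2,3$. The payoff is $1$ if the largest colour that occurs
is even, and $0$ otherwise. It is not positional \cite{GZ16}.
\end{example}

\begin{example}[A defect that chains cannot see]\label{ex:null}
On two colours, let $f(w)=1$ if the frequencies of the colours in $w$ converge,
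and $f(w)=0$ otherwise. Min can obtain $0$, but only with infinite memory. So
$f$ is not positional, although it is equivalent to a constant. Conditions on
chains can therefore characterize positional payoffs only up to equivalence.
\end{example}

\section{From Markov chains to two-player games}

\subsection{The zero-to-two theorem}

We first state the shift-invariant case, which contains the main difficulty.

\begin{theorem}[Zero-to-two theorem for criteria]\label{thm:criteria}
Let $v$ be a continuous criterion. There is a shift-invariant positional payoff
that equals $v(M)$ almost surely on every irreducible chain $M$ if and only if
$v$ has the betweenness property.
\end{theorem}

\begin{theorem}[The zero-to-two theorem]\label{thm:main}
For a payoff $f$ that is continuous on chains, the following are equivalent.
\begin{enumerate}
\item[(a)] $f$ is equivalent to a positional payoff.
\item[(b)] In every arena there is a positional saddle point for $f$ among the
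finite-memory strategies.
\item[(c)] The map $\alpha\mapsto F(\alpha^\omega)$ satisfies \eqref{eq:B}, and
for all chain laws $\mu,\nu$ and all colours $c$,
\begin{equation}\label{eq:M}
F(\mu)>F(\nu)\ \Longrightarrow\ F(c\mu)\ge F(c\nu).
\end{equation}
\end{enumerate}
\end{theorem}

\subsection{Examples revisited}

In Example~\ref{ex:growth}, $v(\alpha)$ is the unique $z>0$ such that
$\E_{w\sim\alpha}[\lambda(w)z^{-|w|}]=1$. This expectation is nonincreasing in
$z$, affine under mixtures and multiplicative under products. Hence
\eqref{eq:B} holds, and the growth rate is the almost sure value of a
positional payoff.

In Example~\ref{ex:simple}, condition \eqref{eq:M} fails for $\mu=0^\omega$,
$\nu=\frac12 2^\omega+\frac12 3^\omega$ and $c=1$.

A bounded nondecreasing function of the payoff that we construct for
Theorem~\ref{thm:criteria} is again positional, by Lemma~\ref{lem:sandwich}.
Threshold objectives are therefore covered, although they need not be
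continuous on chains.

\subsection{Application to deterministic games}

Gimbert conjectured that positionality in deterministic one-player games
implies positionality in Markov decision processes. This is false in general
(see \cite{Koz23} and Example~\ref{ex:simple}). The following form holds.

\begin{corollary}
Let $f$ be shift-invariant, and suppose that both players have optimal
positional strategies in all deterministic arenas. Then $f$ agrees on all
ultimately periodic words with a payoff that is positional in all stochastic
arenas.
\end{corollary}

\begin{proof}
Let $v(M)$ be the largest $f(z^\omega)$ over the simple cycles $z$ of $M$. By
hypothesis it is also the largest over all cycles, hence over all periodic words
in the support of the stationary law. So $v$ is a criterion, and it is constant
on each $\Delta(G)$.

Glue chains for $\alpha$ and $\beta$ at their initial states. Every simple cycle
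lies in one of the two, which gives the upper bounds in \eqref{eq:B}. The lower
bound for mixtures is clear. For $\alpha\beta$, take a best simple cycle of each
chain. If one of them avoids the initial state, it is a cycle of the chain for
$\alpha\beta$. Otherwise their concatenation is such a cycle, and its value is
at least the smaller of the two because Min is positional. Now apply
Theorem~\ref{thm:criteria}.
\end{proof}

\section{Comparing lotteries}\label{sec:lotteries}

In this section and the next, $v$ is a criterion with the betweenness property.
Continuity is not used. Fix $t\in\R$. An irreducible chain or a lottery is
\emph{good} if its value exceeds $t$, and \emph{bad} otherwise. This is its
\emph{status}. We declare $\one$ bad. A positive combination of lotteries is
normalized before its status is taken.

The products $\alpha\beta$ and $\beta\alpha$ have the same status. If $\alpha$
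and $\beta$ have the same status, so do their product and their mixtures. These
facts hold whichever status is given to $\one$, so good and bad may be exchanged
in every argument below.

A \emph{network} is an irreducible finite Markov chain whose transitions, called
arcs, carry lotteries. Its status is that of the lottery emitted between two
visits to a node. This does not depend on the node.

\subsection{The order}

Write $\alpha\le\beta$ if $\beta x$ is good for every lottery $x$ such that
$\alpha x$ is good.

\begin{lemma}\label{lem:order}
\begin{enumerate}
\item[(i)] The relation $\le$ is a total preorder. That is, $\alpha x$ and
$\beta y$ cannot both be good while $\beta x$ and $\alpha y$ are both bad.
\item[(ii)] A good network stays good when the lottery of an arc is increased.
\item[(iii)] Products and mixtures are monotone in each argument. If $\gamma$ is
good then $\one\le\gamma$, and if $\gamma$ is bad then $\gamma\le\one$.
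\end{enumerate}
\end{lemma}

\begin{proof}
(i) The lottery $(\alpha x)(\beta y)$ would be good, and its cyclic shift
$(x\beta)(y\alpha)$ would be bad.

(ii) If the arc carries $\alpha$, the network has the status of $\alpha x$,
where $x$ is emitted between two uses of the arc.

(iii) Monotonicity follows from (ii). The rest follows because each status is
closed under products.
\end{proof}

An irreducible chain $M$ is \emph{played in} a one-player arena $A$ if its
states can be mapped to those of $A$ as follows. From each state of $M$, the
distribution of (colour, image of the next state) is a mixture of actions
available at the image of that state.

\begin{lemma}\label{lem:memory}
If all recurrent classes of positional strategies of $A$ have the same status,
then every chain played in $A$ has that status.
\end{lemma}

\begin{proof}
Say that they are all good. For a node $i$ of a network, let $m_i$ be the
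mixture of the lotteries on the arcs leaving $i$. We first show that the network
is good if every $m_i$ is good. This is clear for one node. Otherwise pick a
node $j$ and write $m_j=p\gamma+(1-p)\delta$, where $\gamma$ collects the
self-loops. The lottery $\gamma^{*p}\delta$ has the status of $m_j$, so it is
good. Eliminating $j$ appends this lottery to the part of each $m_i$ that leads
to $j$. This can only increase $m_i$, and we conclude by induction.

Let $M$ be played in $A$. After splitting states, we may assume that each state
of $M$ uses a single action. We argue by induction on the number of actions
used. If no state of $A$ has two used actions, then $M$ has the stationary law
of a recurrent class of a positional strategy. Otherwise let $x$ have two. View
$M$ as a network whose nodes are its states over $x$. Redirecting to $i$ all
returns over $x$ gives a chain that repeats $m_i$, is played in $A$, and uses
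fewer actions. So every $m_i$ is good, and $M$ is good.
\end{proof}

\subsection{Utilities}

\begin{lemma}\label{lem:affine}
Let $\varphi,\psi$ be affine real functions on a convex set, with $\varphi$
nonconstant. Suppose that $\varphi(x)>\varphi(y)$ implies $\psi(x)\ge\psi(y)$.
Then $\psi=a+b\varphi$ for some $a\in\R$ and $b\ge0$.
\end{lemma}

\begin{proof}
The image of $(\varphi,\psi)$ is convex. By hypothesis it has no interior point.
So it lies on a line, which is not vertical and has nonnegative slope.
\end{proof}

An \emph{anchor} is a pair of lotteries $(m_+,m_-)$ such that, for $a,b\ge0$,
the combination $am_++bm_-$ is good when $a>b$ and bad when $a<b$. Fix one.

If $\gamma+am_++bm_-$ is good and $\gamma+a'm_++b'm_-$ is bad, then
$a-b\ge a'-b'$. Otherwise choose large $a'',b''$ with $a-b<a''-b''<a'-b'$; then
$\gamma+a''m_++b''m_-$ would be both good and bad. Hence there is
$U(\gamma)\in[-\infty,\infty]$ such that $\gamma+am_++bm_-$ is good when
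$U(\gamma)+a-b>0$ and bad when $U(\gamma)+a-b<0$.

The definition and Lemma~\ref{lem:order} give the following properties.
\begin{itemize}
\item A lottery with $U>0$ is good, and one with $U<0$ is bad. Also $U(\one)=0$
and $U(m_\pm)=\pm1$.
\item $U$ is affine on mixtures, unless $+\infty$ is mixed with $-\infty$.
\item $\alpha\le\beta$ implies $U(\alpha)\le U(\beta)$. Hence
$U(\alpha)<U(\beta)$ implies $\alpha\le\beta$.
\end{itemize}
Call $\gamma$ \emph{finite} if $U(\gamma)$ is finite.

\begin{lemma}\label{lem:product}
Products of finite lotteries are finite. There is $\kappa\in\R$ such that, for
finite $\alpha$ and $\beta$,
\[
U(\alpha\beta)=U(\alpha)+U(\beta)+\kappa U(\alpha)U(\beta)
\qquad\text{and}\qquad 1+\kappa U(\alpha)\ge0 .
\]
\end{lemma}

\begin{proof}
For finite $\alpha$ put $\varphi_\alpha(\beta)=U(\alpha\beta)$. Then
$U(\beta)<U(\beta')$ implies $\varphi_\alpha(\beta)\le\varphi_\alpha(\beta')$.
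In particular $\varphi_\alpha(m_-)\le U(\alpha)\le\varphi_\alpha(m_+)$.

Call $\alpha$ \emph{explosive} if one of $\varphi_\alpha(m_\pm)$ is infinite.
Then both are. For instance, if only $\varphi_\alpha(m_+)$ were infinite, we
would have $\varphi_\alpha(\frac14m_++\frac34m_-)=+\infty>\varphi_\alpha(\one)$.
Comparison with $\varepsilon m_\pm+(1-\varepsilon)\one$ then shows that
$\varphi_\alpha(\beta)=+\infty$ when $U(\beta)>0$, and that
$\varphi_\alpha(\beta)=-\infty$ when $U(\beta)<0$.

Suppose that an explosive lottery exists. Mixing it with $m_+$ or $m_-$ gives
explosive $\alpha_+,\alpha_-$ with $U(\alpha_+)>0>U(\alpha_-)$. Then
$\alpha_+\alpha_-$ is bad and $\alpha_-\alpha_+$ is good, which is impossible.

So $\varphi_\alpha$ is finite on every $\beta$ with $|U(\beta)|<1$. Mixing with
$\one$ shows that it is finite on all finite lotteries. Lemma~\ref{lem:affine},
applied on each side, gives
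\[
U(\alpha\beta)=U(\alpha)+\ell(\alpha)U(\beta)=U(\beta)+\ell'(\beta)U(\alpha),
\qquad \ell,\ell'\ge0 .
\]
Taking $\beta=m_+$ yields $\ell=1+\kappa U$ with $\kappa=\ell'(m_+)-1$.
\end{proof}

Exchanging good and bad changes the sign of $\kappa$, so we treat $\kappa\ge0$.
Put $\chi=1+\kappa U$. If $\kappa=0$, then $U$ is additive on finite lotteries
and takes all real values. If $\kappa>0$, then $\chi$ is affine, multiplicative
and nonnegative on finite lotteries, and takes all values in $(0,\infty)$.

\begin{lemma}\label{lem:rank}
Suppose that $xy$, $xy'$, $x'y$ and $x'y'$ are finite. If $\kappa=0$, then
$U(xy)+U(x'y')=U(xy')+U(x'y)$. If $\kappa>0$, then
$\chi(xy)\chi(x'y')=\chi(xy')\chi(x'y)$.
\end{lemma}

\begin{proof}
Suppose, say, that the left side is larger. Put finite lotteries before $x,x'$
and after $y,y'$. This shifts (if $\kappa=0$) or scales (if $\kappa>0$) the rows
and columns of the $2\times2$ table arbitrarily. We can therefore make $U$
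positive on the diagonal and negative off it. This contradicts
Lemma~\ref{lem:order}(i).
\end{proof}

\begin{lemma}\label{lem:network}
Consider a network whose arcs carry finite lotteries. If $\kappa=0$, it is good
when the stationary mean of $U$ is positive, and bad when this mean is negative.
If $\kappa>0$, let $L$ be its transition matrix with each arc weighted by
$\chi$. Then the network is good when $\rho(L)>1$.
\end{lemma}

\begin{proof}
We first show that $\gamma=\alpha^{*p}$ is finite if $\alpha$ is finite and
$p\chi(\alpha)<1$. Note that $\gamma\delta$ has the status of
$p\alpha+(1-p)\delta$. Choose a finite $\delta$ with $\chi(\delta)>0$ that makes
this mixture bad, and then a finite $k$ with $k\delta$ good. By totality
$\gamma\le k$, so $U(\gamma)<\infty$. The bound $U(\gamma)>-\infty$ is proved in
the same way.

The identity $\gamma=(1-p)\one+p\alpha\gamma$ now gives
\[
U(\gamma)=\frac{p\,U(\alpha)}{1-p}\quad(\kappa=0),\qquad
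\chi(\gamma)=\frac{1-p}{1-p\chi(\alpha)}\quad(\kappa>0).
\]

Let $\kappa=0$, and eliminate all nodes but one. The return lottery is finite,
and its utility is the expected sum of $U$ along an excursion. This has the sign
of the stationary mean.

Let $\kappa>0$ and $\rho(L)>1$. Take a minimal set $J$ of nodes whose principal
submatrix has spectral radius greater than $1$, and let $j\in J$. We may
multiply any row by a factor in $(0,1)$, by putting a bad finite lottery before
its arcs. This only lowers the network. Use factors close to $1$ on $J$ and
close to $0$ elsewhere. Then $\rho(L)>1$ still holds, while deleting $j$ leaves
spectral radius less than $1$.

Now eliminate the nodes other than $j$. Every self-loop that we meet has weight
less than $1$. So the return lottery at $j$ is finite, and its $\chi$ is the
total weight of the excursions from $j$. This weight exceeds $1$ because
$\rho(L)>1$.
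\end{proof}

\section{Chains over a fixed graph}

A chain over $G$ is \emph{full} if, from each of its states, every edge leaving
the corresponding vertex is taken with positive probability. This section proves
the following.

\begin{proposition}\label{prop:shape}
For every graph $G$, one of the following holds for the full chains $M$ over
$G$.
\begin{enumerate}
\item[(0)] They all have the same status.
\item[(1)] There is a weight $r$, nonzero on some cycle, such that $M$ is good
if $\mean(M,r)>0$ and bad if $\mean(M,r)<0$.
\item[(2)] There is a weight $\lambda\ge0$, greater than $1$ on some cycle, such
that $M$ is good if $\rho(M,\lambda)>1$ and bad if $\rho(M,\lambda)<1$.
\item[(3)] The same as (2), with good and bad exchanged.
\end{enumerate}
\end{proposition}

\subsection{From utilities to weights}

An anchor is \emph{tame at a vertex $s$} if all closed paths of $G$ at $s$ are
finite lotteries. The \emph{support} of $\lambda$ is the subgraph formed by the
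edges of positive weight.

\begin{lemma}\label{lem:weights}
Take an anchor that is tame at $s$.

If $\kappa=0$, there is a weight $r$ that agrees with $U$ on the closed paths at
$s$. Every chain over $G$ is good if its mean is positive and bad if its mean is
negative.

If $\kappa>0$, there is a weight $\lambda\ge0$ that agrees with $\chi$ on the
closed paths at $s$. Its support is empty, or is strongly connected and contains
$s$. Moreover:
\begin{enumerate}
\item[(i)] every chain $M$ over $G$ with $\rho(M,\lambda)>1$ is good;
\item[(ii)] a finitely supported lottery on closed paths at a vertex of the
support is good if $\E\lambda>1$ and bad if $\E\lambda<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each vertex $u$ fix paths $x_u$ from $s$ to $u$ and $y_u$ from $u$ to $s$,
both empty if $u=s$.

Let $\kappa=0$. For an edge $e$ from $u$ to $u'$ put
$r(e)=U(x_uey_{u'})-U(x_{u'}y_{u'})$. Lemma~\ref{lem:rank} and induction give
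$U(xy_u)=r(x)+U(x_uy_u)$ for every path $x$ from $s$ to $u$. So $r=U$ on closed
paths at $s$.

Let $M$ be bad and let $\eta>0$. Choose finite $k_u$ with
$U(k_ux_uy_u)=-\eta$. Insert the bad lottery $y_uk_ux_u$ at every visit to a
state over $u$. The result is still bad. Cutting it just before each $k_u$ gives
a network with finite arcs $k_ux_uey_{u'}$, of utility
$r(e)-\eta+r(y_{u'})-r(y_u)$. Lemma~\ref{lem:network} gives
$\mean(M,r)\le\eta$. The case of a good chain is symmetric.

Let $\kappa>0$. Call $u$ \emph{visible} if it lies on a closed path at $s$ with
$\chi>0$, and in that case choose $x_u,y_u$ with $\chi(x_uy_u)>0$. Put
$\lambda(e)=\chi(x_uey_{u'})/\chi(x_{u'}y_{u'})$ if both ends of $e$ are
visible, and $\lambda(e)=0$ otherwise. The same induction shows that
$\lambda=\chi$ on closed paths at $s$ that visit only visible vertices. Both
vanish on the other closed paths at $s$. The claim about the support follows.

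For (i), let $M$ be bad and let $0<z<1$. Choose $k_u$ with $\chi(k_ux_uy_u)=z$
for visible $u$, and $k_u=\one$ otherwise. Insert and cut as before. An arc
between visible vertices has weight $z\lambda(e)\lambda(y_{u'})/\lambda(y_u)$,
and the other arcs have weight $0$. The network is bad, so
$z\rho(M,\lambda)\le1$. Let $z$ tend to $1$.

For (ii), let $\gamma$ be such a lottery at $u$, and suppose that it is good.
Choose $k$ with $\chi(kx_uy_u)=z>1$. Then $\gamma\,y_ukx_u$ is good. Its cyclic
shift $kx_u\gamma y_u$ has $\chi=z\,\E\lambda$, so $z\,\E\lambda\ge1$. Let $z$
tend to $1$. The case of a bad $\gamma$ is symmetric.
\end{proof}

\subsection{Finding tame anchors}

Let $G^n$ have the vertices of $G$, and the paths of length $n$ as edges. We use
only the infinitely many $n$ for which $G^n$ is strongly connected. A transition
labelled by a word abbreviates a path.

A point of $\Delta(G^n)$ is \emph{stable} if all nearby points have the same
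status. A \emph{stable pair} consists of a stable good point $P^+$ and a stable
bad point $P^-$ that differ in one row only.

\begin{lemma}\label{lem:stable}
Every point of $\Delta(G^n)$ is a limit of stable points of its own status.
Every product of open sets of rows that contains both statuses contains a stable
pair.
\end{lemma}

\begin{proof}
The return lottery at $u$ is an affine function of row $u$. So both status
classes are convex in each row. We show, by induction on the number of factors,
that each class of such a partition lies in the closure of its interior.

Suppose there is one factor. If a class had no interior point near its point
$y$, the other class would be dense near $y$. Being convex, it would contain
$y$.

For the induction step, let $(b,y)$ lie in the class $X$. By induction,
$O\times\{y\}\subseteq X$ for some nonempty open $O$ close to $b$. For each
$b'\in O$ there is a ball $D$ close to $y$, taken from a countable base, with
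$\{b'\}\times D\subseteq X$. By Baire's theorem, one ball $D$ serves for a dense
subset of a nonempty open set $O'\subseteq O$. For $y'\in D$, the slice of the
other class at $y'$ has no interior point in $O'$. By induction it has no point
there. Hence $O'\times D\subseteq X$.

For the second claim, take a stable good point and a stable bad point in the
product. The stable points form a dense open set. After a small perturbation,
every point that takes some rows from the first and the remaining rows from the
second is therefore stable. Now change the rows one at a time.
\end{proof}

\begin{lemma}\label{lem:tame}
A stable pair of $\Delta(G^n)$ that differs in row $s$ yields an anchor that is
tame at $s$ in $G$. If $\kappa=0$, its weight $r$ is nonzero on some cycle. If
$\kappa>0$, its weight satisfies $\rho(P^+,\lambda)>1$, and there are closed
paths at $s$ with $\lambda>1$ and with $\lambda<1$.
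\end{lemma}

\begin{proof}
Let $m^\pm$ be the return lotteries of $P^\pm$ at $s$. By stability, the status
changes at an interior point of the segment joining them. Two points of the
segment, placed symmetrically around that point, form an anchor. For this anchor
$m^\pm$ are finite and $U(m^+)>0>U(m^-)$.

Call a nonempty path $x$ of $G^n$ from $s$ \emph{initial} if it does not revisit
$s$ before its last vertex. Let $\hat x$ be $x$ followed by the random
continuation up to $s$. This lottery is the same for $P^+$ and $P^-$.

Apply Lemma~\ref{lem:memory} to the arena whose actions are the vertices of
small polytopes around the rows of $P^\pm$. We obtain $\eta>0$ with the
following property. Any reweighting of $m^\pm$ keeps its status, provided that
it depends on a bounded number of initial edges and changes each conditional
probability of the next edge by at most $\eta$.

In particular, for small $\varepsilon$, the lottery $m^-+\varepsilon\hat x$ is
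bad and $m^++\varepsilon\hat x$ is good. So every $\hat x$ is finite. This
includes the first-return paths, so all closed paths of $G^n$ at $s$ are finite.
If $\pi$ is a closed path of $G$ at $s$, then $\pi^n$ is finite. Since $\pi$
lies between $\one$ and $\pi^n$ in the order, it is finite too. The anchor is
tame.

Let $\kappa=0$, and suppose that $r$ vanishes on all cycles. By
Lemma~\ref{lem:rank}, $U(\hat x)$ then depends only on the last vertex of $x$.
Let $T$ be the return time. Expanding $m^+$ over its first $k$ edges gives
$U(m^+)=O(\Pr[T>k])$. So $U(m^+)=0$, a contradiction.

Let $\kappa>0$. Let $R_k^\pm$ be the sum of $P^\pm(x)\chi(\hat x)$ over the
initial paths $x$ of length $k$ that do not end at $s$. Reweight $m^-$ by
$(1+\varepsilon)^{\min(T,k)}$. This multiplies the conditional probabilities by
ratios of numbers $\E(1+\varepsilon)^{\min(T_u,j)}$, where $T_u$ is the time
needed to reach $s$ from $u$. These numbers tend to $1$ as $\varepsilon\to0$,
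uniformly in $j$.

So, for one small $\varepsilon$ and all $k$, the reweighted lottery is bad and
has $\chi\le1$. As $\chi\ge0$, we get
$(1+\varepsilon)^kR^-_k\le\E(1+\varepsilon)^T<\infty$. Thus $R^-_k\to0$. Only
row $s$ differs between the two points, so $R^+_k\to0$ as well. Therefore
\[
\sum_\pi m^\pm(\pi)\lambda(\pi)=\chi(m^\pm),
\]
where the sum is over first-return paths. Since $\chi(m^+)>1>\chi(m^-)$, the
remaining claims follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:shape}]
Suppose that (0) fails. Apply Lemma~\ref{lem:memory} to the arena on $G$ whose
actions are the rows of a given full chain, projected to $G$. It shows that both
statuses occur in $\Delta(G)$, so stable pairs exist.

Consider all stable pairs of all the $\Delta(G^n)$. If one of them has
$\kappa=0$, we get (1). Otherwise each gives a weight whose spectral radius,
when greater than $1$, forces a chain to be good (if $\kappa>0$) or bad (if
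$\kappa<0$). Each weight has a cycle on which it exceeds $1$. A single chain
over $G$ can contain two such cycles and repeat each with probability close to
$1$. So the two signs cannot both occur. We may assume that $\kappa>0$ for all
pairs, and we prove (2).

\emph{Merging the weights.} Suppose that the supports of two weights
$\lambda,\lambda'$ share a vertex $u$. Each weight takes values on both sides of
$1$ on the closed paths at $u$. Apply Lemma~\ref{lem:weights}(ii) to mixtures of
two such paths. It gives $\lambda'-1=c(\lambda-1)$ on all closed paths at $u$,
for some $c>0$. Evaluating at $\pi$ and $\pi^2$, where $\lambda(\pi)\neq1$,
gives $c=1$.

The two weights thus have the same support and agree on all cycles. Hence they
give the same spectral radii. Keep one weight for each support, and let
$\lambda$ be their sum. The supports are vertex-disjoint, so $\rho(M,\lambda)$
is the maximum of the individual radii. By Lemma~\ref{lem:weights}(i), $M$ is
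good if $\rho(M,\lambda)>1$.

\emph{The converse.} The bad points of $\Delta(G)$ have nonempty interior, on
which $\rho(\cdot,\lambda)\le1$. Each individual radius is analytic on
$\Delta(G)$ and exceeds $1$ somewhere. So it equals $1$ only on a nowhere dense
set. Hence there is a bad $Q\in\Delta(G)$ with $\rho(Q,\lambda)<1$.

Suppose that $M$ is full and good, with $\rho(M,\lambda)<1$. Choose $n$ so large
that, from every state of $M$ and of $Q$, the expected weight of the next $n$
edges is less than $1$. Consider the arena on $G^n$ whose actions at $u$ are the
laws of $n$ steps of $M$ from its states over $u$. Since $M$ is full, the
positional strategies of this arena are points of $\Delta(G^n)$. By
Lemma~\ref{lem:memory}, one of them is good. The $n$-step version of $Q$ is bad.

Both points lie in the product of the open sets of rows with expected weight
less than $1$. This product therefore contains a stable pair, and
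$\rho(P^+,\lambda)<1$ for this pair. But the weight of the pair is one of those
we merged, so Lemma~\ref{lem:tame} gives $\rho(P^+,\lambda)>1$. This is a
contradiction.
\end{proof}

\section{From Markov chains to two-player games: the proof}

\subsection{Two arenas that produce the same process}

A \emph{stationary play} of a one-player arena $A$ is a stationary process
$(a_n,c_n)_{n\in\mathbb Z}$ of actions and colours that obeys the following
rule. Given $(a_k)_{k\le n}$ and $(c_k)_{k<n}$, the pair formed by $c_n$ and the
state of $a_{n+1}$ has distribution $a_n$. The rule is a family of linear
identities between probabilities of cylinders. Let $\Stat(A)$ be the compact set
of the colour laws of stationary plays of $A$.

\begin{proposition}[Separation]\label{prop:sep}
Let $v$ be a continuous criterion with the betweenness property. If
$\Stat(A)\cap\Stat(B)\ne\emptyset$, then $v^-(A)\le v^+(B)$.
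\end{proposition}

\begin{proof}
Suppose that $v^+(B)<t<v^-(A)$, and use the threshold $t$. Around each action,
choose a small polytope that is a neighbourhood of it among the distributions
with the same support. Replace the action by the vertices of this polytope. This
gives arenas $A'$ and $B'$. By continuity and Lemma~\ref{lem:memory}, every
chain played in $A'$ is good and every chain played in $B'$ is bad.

\paragraph{A common graph.}
Up to null sets, the invariant events of a stationary process are determined by
its past. So the ergodic components of a stationary play are stationary plays.
By uniqueness of the ergodic decomposition, there are ergodic stationary plays
of $A$ and of $B$ with the same colour law.

Given the colours before time $n$, consider the set of actions of $A$ that have
positive conditional probability at time $n$, and the corresponding set for $B$.
Let $\tau_n$ be this pair of sets. It takes finitely many values and is a
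function of the past colours, so it is defined in both plays.

Let $G$ be the graph whose edges are the values of $(\tau_n,c_n,\tau_{n+1})$
that have positive probability. In the play of $A$, put $x_n=(\tau_n,a_n)$ and
$e_n=(x_n,c_n,x_{n+1})$. Let $H_A$ be the graph whose edges are the values of
$e_n$ that have positive probability. Define $H_B$ in the same way. By
ergodicity these graphs are strongly connected, and each of their edges almost
surely occurs infinitely often.

The projection $H_A\to G$ has a lifting property. Let $(\tau,a)$ be a vertex of
$H_A$, and let $e$ be an edge of $G$ that enters $\tau$. Then some edge over $e$
enters $(\tau,a)$. Indeed, the event $(\tau_n,c_n,\tau_{n+1})=e$ is determined by
the colours before time $n+1$, and on this event $a_{n+1}=a$ has positive
conditional probability. The same holds for $H_B$.

This property has two consequences. First, every cycle of $G$ has a power that
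lifts to a cycle of $H_A$, and one that lifts to a cycle of $H_B$. Second, the
time reversal of any chain in $\Delta(H_A)$ or $\Delta(H_B)$ is a full chain over
the reversal of $G$.

Evaluating $v$ on time reversals gives another criterion with the betweenness
property. Reversal preserves means and spectral radii. So one of the
alternatives (0)--(3) of Proposition~\ref{prop:shape} holds for all chains in
$\Delta(H_A)\cup\Delta(H_B)$, with a single weight defined on $G$.

\paragraph{Admissible rows.}
Let $x=(\tau,a)$ be a vertex of $H_A$. A distribution on the edges leaving $x$
induces a distribution of (colour, state of the next action). Let $\Rows_x$ be
the set of those that induce $a$. Let $\Rows'_x$ be the set of those that induce
a point of the polytope around $a$. The conditional law $q_n$ of $e_n$ given the
past lies in $\Rows_{x_n}$.

Let $M_A\in\Delta(H_A)$ be the chain whose edge frequencies are those of the
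play. Its rows lie in the sets $\Rows_x$. So the rows with full support are
dense in the compact convex set $\Rows'_x$. Every chain of $\Delta(H_A)$ with
rows in the sets $\Rows'_x$ is played in $A'$, and is therefore good. This
includes all chains close to $M_A$. We use the same notation for $B$, where the
corresponding chains are bad.

\paragraph{Cases (0) and (1).}
Case (0) is impossible, since $M_A$ is good and $M_B$ is bad.

In case (1), the chains $M_A$ and $M_B$ have the same edge frequencies in $G$.
So they have the same mean, which must be $0$. The mean is nonnegative near
$M_A$. It is also an affine function of the edge frequencies, which range over a
relatively open set of circulations of mass $1$ on $H_A$. Hence it vanishes on
all circulations. So $r$ vanishes on the cycles of $H_A$, and therefore on those
of $G$. This is a contradiction.

\paragraph{Cases (2) and (3).}
The two cases differ by an exchange of $A$ and $B$, so assume (2). By density,
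every choice $P$ of rows from the sets $\Rows'_x$ satisfies
$\rho(P,\lambda)\ge1$ on $H_A$, and every such choice satisfies
$\rho(P,\lambda)\le1$ on $H_B$.

Let $\Lambda_n$ be the weight of the path of $G$ followed from time $0$ to time
$n$. It is a function of the colours, so it has the same expectation in both
plays. We show that $A$ keeps $\E\Lambda_n$ bounded away from $0$, while $B$
makes it tend to $0$. For a row $q$ and a function $h$ on vertices, write
$q(\lambda h)$ for the $q$-mean of $\lambda(e)h(\text{target of }e)$.

\emph{The side of $A$.} Put $Th(x)=\min_{q\in\Rows'_x}q(\lambda h)$. For
$\varepsilon>0$, Brouwer's theorem gives a positive vector $h$ of sum $1$ and a
number $\mu$ with $Th+\varepsilon=\mu h$. The minimizing rows $P$ satisfy
$\rho(P,\lambda)\le\mu$, so $\mu\ge1$. Letting $\varepsilon\to0$ along a
subsequence gives $h\ge0$ of sum $1$ with $Th\ge h$.

Then $\Lambda_nh(x_n)$ is a submartingale. Every vertex has positive
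probability, so $\E\Lambda_n\ge\E h(x_0)>0$ for all $n$.

\emph{The side of $B$.} Divide $H_B$ into the strongly connected components of
the support of $\lambda$, allowing single vertices. On a component $K$, define
$Th(x)=\max_{q\in\Rows'_x}q(\lambda h)$, where $h$ is taken to be $0$ outside
$K$. Brouwer's theorem, applied to the normalization of $h\mapsto Th+h$, gives a
nonzero $h\ge0$ on $K$ with $Th=\mu h$. The maximizing rows show that $\mu\le1$.
The zeros of $h$ are closed under successors in $K$, so $h>0$ on $K$.

For an edge $e$ from $x$ to $x'$, put $\phi(e)=\lambda(e)h(x')/h(x)$ if $x$ and
$x'$ lie in the same component, and $\phi(e)=0$ otherwise. Then $q(\phi)\le1$
for all $q\in\Rows'_x$. Moreover $\phi$ is not identically $1$, since some cycle
of $H_B$ has weight greater than $1$.

There is $\varepsilon>0$ such that, for every $q\in\Rows_x$, the row
$q\cdot(1+\varepsilon(\phi-q(\phi)))$ lies in $\Rows'_x$. Hence
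$q(\phi)+\varepsilon\operatorname{Var}_q\phi\le1$, and so
$q((\phi-1)^2)\le(1+1/\varepsilon)(1-q(\phi))$. Since $\phi$ takes finitely many
values, there is a constant $b$ with
\begin{equation}\label{eq:loss}
q(\phi\ne1)\le b\,(1-q(\phi))\qquad\text{for all $x$ and all }q\in\Rows_x .
\end{equation}

Let $Y^K_n=\Lambda_nh(x_n)$ if $x_n\in K$, and $Y^K_n=0$ otherwise. Then
\[
Y^K_{n+1}=Y^K_n\,\phi(e_n)+I^K_n ,
\]
where $I^K_n\ge0$ is nonzero only when $e_n$ enters $K$ from an earlier
component $K'$. In that case $\phi(e_n)=0$, and $I^K_n$ is at most a constant
times $Y^{K'}_n$.

We claim that $\sum_n\E[Y^K_n;\ \phi(e_n)\ne1]<\infty$ for every $K$. If this
holds for the earlier components, then $\sum_n\E I^K_n<\infty$. Taking
expectations in the recursion gives
\[
\sum_n\E\bigl[Y^K_n(1-q_n(\phi))\bigr]\le\E Y^K_0+\sum_n\E I^K_n<\infty ,
\]
and \eqref{eq:loss} proves the claim for $K$.

It follows that $\sum_n\E|Y^K_{n+1}-Y^K_n|<\infty$. So $Y^K_n$ converges almost
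surely and in $L^1$. A positive limit would force $\phi(e_n)=1$ for all large
$n$, whereas every edge occurs infinitely often. The limit is therefore $0$.
Summing over $K$ gives $\E\Lambda_n\to0$, which contradicts the side of $A$.
\end{proof}

\subsection{Construction of the payoff}

Let $v$ be a continuous criterion with the betweenness property. For
$w\in C^\omega$, let $\Omega(w)$ be the set of limit points of the measures
$\frac1n\sum_{i<n}\delta_{w_{i+1}w_{i+2}\cdots}$. These limit points are
stationary laws, which we identify with their two-sided extensions. Define
\begin{equation}\label{eq:g}
g(w)=\sup\{\,v^-(A): A\text{ is a one-player arena and }
\Omega(w)\cap\Stat(A)\ne\emptyset\,\}.
\end{equation}

\begin{lemma}\label{lem:g}
The function $g$ is a shift-invariant payoff. In every one-player arena $A$, and
under every strategy,
\begin{equation}\label{eq:sandwich}
v^-(A)\le g\le v^+(A)\quad\text{almost surely.}
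\end{equation}
In particular $g=v(M)$ almost surely on each irreducible chain $M$.
\end{lemma}

\begin{proof}
Shift invariance is clear. Let $A_0$ be the one-state arena in which the player
chooses the colour. Every stationary law lies in $\Stat(A_0)$. So
$v^-(A_0)\le g\le v^+(A_0)$ by Proposition~\ref{prop:sep}, and $g$ is bounded.

An arena is given by the supports of its actions, for which there are countably
many choices, and by a point in a product of open simplices. On this product
$v^-$ is continuous, and the relation $\pi\in\Stat(A)$ is closed. So the union
of the sets $\Stat(A)$ with $v^-(A)>t$ is a countable union of compact sets. For
a compact set $Z$, the condition $\Omega(w)\cap Z\neq\emptyset$ is $G_\delta$.
Hence $g$ is Borel.

Fix a strategy in $A$. Apply the strong law for bounded martingale differences
to each of the countably many identities that define stationary plays. Almost
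surely, every limit point of the empirical measures of the sequence of actions
and colours is a stationary play. Thus $\Omega(w)\subseteq\Stat(A)$ almost
surely, which gives $g\ge v^-(A)$. If $\Omega(w)$ also meets $\Stat(B)$, then
$v^-(B)\le v^+(A)$ by Proposition~\ref{prop:sep}. Hence $g\le v^+(A)$.
\end{proof}

\subsection{Optimal strategies}

We include discounting, in order to prove both theorems at once. Take maps
$d:C\to[0,1]$ and $u:C\to\R$, and let $N=\{c:d(c)=1\}$. Given a shift-invariant
payoff $g$ on $N^\omega$, put
\begin{equation}\label{eq:disc}
\tilde f(w)=\sum_{n\ge1}\Bigl(\prod_{i<n}d(w_i)\Bigr)(1-d(w_n))\,u(w_n)
+\Bigl(\prod_{i\ge1}d(w_i)\Bigr)g(w).
\end{equation}
The last product is $0$ unless $w$ has a suffix in $N^\omega$, and $g$ is
evaluated on such a suffix. In other words, after the colour $c$ the game stops
with probability $1-d(c)$ and pays $u(c)$. If it never stops, it pays $g$.

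\begin{lemma}\label{lem:sandwich}
Let $v$ be a criterion on the colours of $N$. If $g$ satisfies
\eqref{eq:sandwich} in all one-player arenas with colours in $N$, then
$\tilde f$ is positional.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:GZ} and symmetry, it suffices to treat a one-player arena of
Max. Represent stopping by transitions to sinks.

An end component is a set of states and actions that is closed under its
transitions and strongly connected. Almost surely, a play that never stops
eventually stays in a maximal end component $D$ \cite{dA97}, and the colours of
$D$ lie in $N$. On this event $g\le v^+(D)$ almost surely. To see this, apply
\eqref{eq:sandwich} after each finite history, changing the strategy wherever it
would use an action outside $D$.

For each such $D$, choose a recurrent class $R_D$ that attains $v^+(D)$.
Consider the mean-payoff problem with reward $u(c)$ in the sink of $c$, reward
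$v^+(D)$ on the actions of $R_D$, and reward $-b$ on all other actions. It has
an optimal positional strategy $\sigma$ \cite{Put94}. Let $V$ be its value.

For large $b$, the mean reward of every recurrent class of a positional strategy
is at most the payoff obtained in that class. So $\sigma$ obtains at least $V$
for $\tilde f$. Conversely, under any strategy, $V$ evaluated along the play is
a bounded supermartingale. We have $V=u(c)$ in the sink of $c$, and
$V\ge v^+(D)$ on $D$. So the limit of this supermartingale is almost surely at
least the payoff, and no strategy obtains more than $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criteria}]
Sufficiency follows from Lemmas~\ref{lem:g} and~\ref{lem:sandwich}, with $d=1$.
For necessity, consider the arena in which one state offers the choice between
running $\alpha$ and running $\beta$. Its positional strategies produce
$\alpha^\omega$ and $\beta^\omega$. Alternating produces $(\alpha\beta)^\omega$,
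and randomizing produces the mixture. Giving the state first to Max and then to
Min proves \eqref{eq:B}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A pair of finite-memory strategies produces a chain law, so (a) implies (b).

Assume (b). The arena of the previous proof gives \eqref{eq:B}. For
\eqref{eq:M}, let a state $x$ lead with colour $c$ to a state $y$, where Max
chooses between $\mu$ and $\nu$. If $F(\mu)>F(\nu)$, optimality from $y$ forces
the choice of $\mu$. Optimality from $x$ then gives $F(c\mu)\ge F(c\nu)$. So (b)
implies (c).

Assume (c). If $F$ is constant there is nothing to prove. Otherwise
Lemma~\ref{lem:affine} gives $F(c\mu)=a(c)+d(c)F(\mu)$ with $d(c)\ge0$. The
numbers $F(c^n\mu)$ are bounded. Hence $d(c)\le1$, and $a(c)=0$ when $d(c)=1$.
So we can write $a(c)=(1-d(c))u(c)$.

On an irreducible chain $M$ with colours in $N$, the expectation of $f$ is a
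harmonic function of the initial state. It is therefore a constant $v(M)$, which
is also the expectation under the stationary law. Thus $v$ is a continuous
criterion with the betweenness property. Define $g$ by \eqref{eq:g} on the
colours of $N$, if $N\neq\emptyset$, and define $\tilde f$ by \eqref{eq:disc}.
By Lemmas~\ref{lem:g} and~\ref{lem:sandwich}, $\tilde f$ is positional.

It remains to prove equivalence. Let $\mu_x$ be the law of a chain started at
$x$, and let $x_n$ be its state at time $n$. Iterating the formula for $F(c\mu)$
gives
\[
F(\mu_x)=\E\Bigl[\sum_{k\le n}\Bigl(\prod_{i<k}d(w_i)\Bigr)(1-d(w_k))u(w_k)
+\Bigl(\prod_{i\le n}d(w_i)\Bigr)F(\mu_{x_n})\Bigr].
\]
The chain almost surely enters a recurrent class $R$. If $R$ has a colour
outside $N$, the last product tends to $0$. Otherwise $F(\mu_{x_n})=v(R)=g(w)$
for all large $n$, almost surely. By bounded convergence, $F(\mu_x)$ is the
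expectation of $\tilde f$. This proves (a).
\end{proof}

\section{Final remarks}

The payoff \eqref{eq:g} depends only on the limit frequencies of finite words.
So every shift-invariant positional payoff that is continuous on chains is
equivalent to a positional payoff that ignores events of frequency zero. This
applies, for instance, to parity.

The result has limits that Theorem~\ref{thm:GZ} does not have. It concerns real
payoffs on finitely many colours rather than arbitrary preferences, and it
assumes continuity on chains. Continuity is used only in
Proposition~\ref{prop:sep} and for the measurability of $g$. Without it, both
arenas may lie on the boundary between good and bad chains, where
Proposition~\ref{prop:shape} gives no information. We do not know whether the
assumption can be removed. The passage to an equivalent payoff cannot be
avoided, by Example~\ref{ex:null}.

The restriction to deterministic strategies also matters. For randomized
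stationary strategies, even the step from one player to two fails
\cite{BORV23,DM26}.

\begin{thebibliography}{99}
\bibitem{BORV23} P.~Bouyer, Y.~Oualhadj, M.~Randour, P.~Vandenhove.
Arena-independent finite-memory determinacy in stochastic games.
\emph{Logical Methods in Computer Science} 19(4), 2023.
\bibitem{CN06} T.~Colcombet, D.~Niwi\'nski. On the positional determinacy of
edge-labeled games. \emph{Theoretical Computer Science} 352, 2006.
\bibitem{DM26} M.~Dantam, R.~Mayr. Mean-payoff-parity and lifting strategies
from MDPs to 2-player stochastic games. CONCUR 2026. arXiv:2606.19324.
\bibitem{dA97} L.~de Alfaro. \emph{Formal Verification of Probabilistic
Systems}. PhD thesis, Stanford University, 1997.
\bibitem{Dek86} E.~Dekel. An axiomatic characterization of preferences under
uncertainty: weakening the independence axiom. \emph{Journal of Economic
Theory} 40, 1986.
\bibitem{Gim07} H.~Gimbert. Pure stationary optimal strategies in Markov
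decision processes. STACS 2007.
\bibitem{GK23} H.~Gimbert, E.~Kelmendi. Submixing and shift-invariant
stochastic games. \emph{International Journal of Game Theory} 52, 2023.
\bibitem{GZ05} H.~Gimbert, W.~Zielonka. Games where you can play optimally
without any memory. CONCUR 2005.
\bibitem{GZ16} H.~Gimbert, W.~Zielonka. Pure and stationary optimal strategies
in perfect-information stochastic games with global preferences.
arXiv:1611.08487, 2016.
\bibitem{HM72} R.~A.~Howard, J.~E.~Matheson. Risk-sensitive Markov decision
processes. \emph{Management Science} 18, 1972.
\bibitem{Koz23} A.~Kozachinskiy. Continuous positional payoffs.
\emph{Logical Methods in Computer Science} 19(3), 2023.
\bibitem{MGV23} A.~Marthe, A.~Garivier, C.~Vernade. Beyond average return in
Markov decision processes. NeurIPS 2023.
\bibitem{MPST24} X.~Mu, L.~Pomatto, P.~Strack, O.~Tamuz. Monotone additive
statistics. \emph{Econometrica} 92, 2024.
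\bibitem{Put94} M.~L.~Puterman. \emph{Markov Decision Processes}. Wiley, 1994.
\bibitem{Zie10} W.~Zielonka. Playing in stochastic environment: from
multi-armed bandits to two-player games. FSTTCS 2010.
\end{thebibliography}

\end{document}
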